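# Freezing of Non-Stabilizerness in Weakly Monitored Clifford Circuits, and Its Computation in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm with a proven error bound for the stabilizer Rényi entropies of a monitored random Clifford chain prepared in a non-stabilizer product state. It applies at every measurement rate below a positive constant and at every depth up to $e^{cN}$, where $N$ is the number of qubits. With high probability it returns the total entropy of an individual Born trajectory to additive error $\epsilon$, in time polynomial in $N$ and $1/\epsilon$. It reads only the first $O(\log(N/\epsilon))$ layers of the circuit. This is possible because the magic freezes at an extensive value: all layers after depth $\tau$ together change it by at most $CNe^{-c\tau}$ on average, although they keep projecting the state. The proof combines a linked-cluster expansion, a lower bound on replica sums from complex analysis, and a contour estimate for the circuit.

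## I. Introduction

Non-stabilizerness, or magic, separates general quantum states from those that Clifford circuits can prepare. It is commonly quantified by the stabilizer Rényi entropies (SREs) [1]. These are sums over $4^N$ Pauli strings, and general methods for evaluating them have a cost exponential in the system size, the entanglement [2], or the stabilizer nullity [3]. The weakly monitored phase of a random circuit [4–6] is unfavorable for all three.

Paviglianiti, Lami, Collura and Silva [7] addressed this regime with the Iterative Clifford Circuit Renormalization (ICCR). Their method absorbs each measurement into the initial state, which it approximates by a matrix-product state (MPS) of bond dimension $\chi$. In a monitored Clifford chain they observed a magic purification transition, a logarithmic decay of the SRE at low measurement rate, and an error that decreases as a power of $\chi$. The approximation is variational and has no error guarantee. Later analytical work treats global random Clifford gates [8,9] or encoding–decoding circuits [10].

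Here we obtain a guarantee for the model of Ref. [7] itself, at small constant measurement rate. We replace the variational step by a convergent expansion in short windows of the initial state. This gives the total SRE, and not only its density, to inverse-polynomial accuracy in polynomial time. To our knowledge, no such algorithm was known in the magic-retaining phase. The same analysis shows that the SRE stops evolving long before the measurements stop acting.

Linked-cluster and polymer expansions of SREs have been developed for small perturbations of product states [11,12]. Projective measurements are not small perturbations, and our convergence argument is different. It uses the path exchange of Lindström, Gessel and Viennot [13], with a conclusion in the spirit of the avalanche principle [14]. The probabilistic part uses Pauli webs [15] and the random walk of operator fronts [16]. Replica-free contour bounds for measured random circuits appear in Refs. [17,18], for shallow two-dimensional circuits.

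Section II defines the model. Section III presents the algorithm and derives its error bound. Section IV gives the consequences for the dynamics, and Sec. V concludes. The appendices contain the technical proofs.

## II. Non-stabilizerness measures and model

The SRE of a normalized state $\varphi$ of $m$ qubits is
$$
M_n(\varphi)=\frac{1}{1-n}\log_2\Big(2^{-m}\sum_P\langle\varphi|P|\varphi\rangle^{2n}\Big),
$$
where $P$ runs over Pauli strings without phases. We fix an integer $n\ge2$. The SRE is invariant under Clifford unitaries and satisfies $0\le M_n\le m$.

We consider a ring with an even number $N$ of qubits, prepared in $\psi^{\otimes N}$. Here $\psi$ is any single-qubit state that is not a stabilizer state. Reference [7] takes $\psi=\cos(\pi/7)|0\rangle+\sin(\pi/7)|1\rangle$. The circuit is a brick wall of independent, uniformly random two-qubit Clifford gates. After each layer, each qubit is measured in the $Z$ basis with probability $p$, and the outcomes follow the Born rule. We write $M_n(t)$ for the SRE after $t$ layers. Averages $\mathbb E$ include gates, measurement positions and outcomes.

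The exact step underlying ICCR and Pauli-based computation [19] can be stated as follows.

**Lemma 1.** *The Kraus operator of the first $t$ layers has the form $K_t\propto U_t\Pi_t$, where $U_t$ is a Clifford unitary and $\Pi_t$ projects onto the code space of a stabilizer group $G_t$. These groups increase with $t$. Only their signs depend on the outcomes, and the signs are distributed as in a measurement of $G_t$ on $\psi^{\otimes N}$.*

*Proof.* Gates only change $U_t$. For a measurement with outcome $\pm$, pull $Z$ back through $U_t$ to a string $P$. If $P$ commutes with the current group, adjoin $\pm P$. If it anticommutes with an element $g$, then $(1\pm P)\Pi=(g\pm P)\Pi$, and $(g\pm P)/\sqrt2$ is a Clifford unitary. Neither step depends on the outcomes except through signs. Finally, the operators $K_t^\dagger K_t$ sum to the identity. Those with a given sign pattern must therefore sum to the corresponding projector. ∎

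For a set $A$ of qubits, let $G_t(A)$ be the subgroup supported in $A$, with projector $\Pi_t(A)$. Define
$$
\pi_t(A)=\|\Pi_t(A)\psi^{\otimes A}\|^2,\qquad
\varphi_t(A)=\pi_t(A)^{-1/2}\,\Pi_t(A)\psi^{\otimes A}.
$$
The first is the Born probability of the signs of $G_t(A)$. The second is a pure state of the qubits in $A$, and its SRE equals $M_n(t)$ when $A$ is the whole ring. We omit $t$ when it is fixed.

## III. The window expansion

### A. The method in a nutshell

For a short window $I$, the state $\varphi(I)$ can be written down and its SRE computed directly. We combine these numbers by inclusion–exclusion. The error comes from products of stabilizers that connect the two ends of a long window. In a weakly monitored circuit such products are few and have large weight, so their effect is exponentially small. Late measurements almost never add a stabilizer that fits inside a short window, and they can therefore be ignored.

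### B. Description of the implementation

Fold the ring into a line of $N'=N/2$ *sites*, where site $i$ holds qubits $i$ and $N+1-i$. An interval $I$ of this line has $|I|$ sites and $2|I|$ qubits. Put $\mu_t(I)=M_n(\varphi_t(I))$ and $\mu_t(\emptyset)=0$. For $1\le L\le N'$, define
$$
S_L(t)=\sum_{|I|=L}\mu_t(I)-\sum_{\substack{|I|=L-1\\ I\subset[2,N'-1]}}\mu_t(I). \tag{1}
$$
In particular, $S_{N'}(t)=M_n(t)$.

**Algorithm.** The input is the circuit, its outcomes, a depth $t$ and a window length $L$.

1. Set $t'=\min(t,L)$ and compute generators of $G_{t'}$ by the tableau updates of Lemma 1.
2. For each interval in Eq. (1), find $G_{t'}(I)$ by Gaussian elimination.
3. Form the vector $\varphi_{t'}(I)$ and evaluate its SRE by direct summation.
4. Return $S_L(t')$.

### C. Accuracy and computational cost

**Theorem.** *There are constants $p_0,c,C>0$, depending only on $\psi$ and $n$, such that the following hold for all $p\le p_0$ and all even $N$, with $T=\lfloor e^{cN}\rfloor$.*

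*(i) Convergence. For $1\le L\le N/2$,*
$$
\mathbb E\max_{t\le T}|M_n(t)-S_L(t)|\le CNe^{-cL}.
$$

*(ii) Freezing. For $1\le\tau\le\min(N,T)$,*
$$
\mathbb E\max_{\tau\le t\le T}|M_n(t)-M_n(\tau)|\le CNe^{-c\tau}.
$$

*(iii) Plateau value. For every $\eta>0$ there are $p_\eta,c_\eta,C_\eta>0$ such that, for $p\le p_\eta$, with probability at least $1-C_\eta e^{-c_\eta N}$,*
$$
|M_n(t)-NM_n(\psi)|\le\eta N\quad\text{for all }t\le e^{c_\eta N}.
$$

The algorithm uses $\mathrm{poly}(N)+N2^{O(L)}$ arithmetic operations. Parts (i) and (ii), with $\tau=L$, and Markov's inequality give the following.

**Corollary.** *Let $p\le p_0$ and $\epsilon,\delta\in(0,1)$. Suppose that $L=\lceil c^{-1}\ln(2CN/\epsilon\delta)\rceil$ is at most $N/2$. With probability at least $1-\delta$, the algorithm returns $M_n(t)$ within additive error $\epsilon$ for all $t\le T$ simultaneously. Its cost is polynomial in $N/\epsilon\delta$, with no dependence on $t$.*

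The outcomes need not be supplied. During the first $L$ layers the physical state is an exact MPS of bond dimension $2^{O(L)}$, so they can be sampled at the same polynomial cost.

### D. Derivation of the error bound

We first express the SRE through two sums over the stabilizer group.

**Lemma 2** (Appendix A). *There is $\lambda\in(0,1)$, depending only on $\psi$ and $n$, such that*
$$
M_n(\varphi(A))=|A|M_n(\psi)-\frac{\log_2Z_{2n}(A)-2n\log_2Z_1(A)}{n-1}. \tag{2}
$$
*For $r\in\{1,2n\}$, the positive numbers $Z_r(A)$ have the form*
$$
Z_r(A)=\sum_{v\in G(A)^r}\operatorname{sgn}(v)\prod_{i\in A}w_r(v_i). \tag{3}
$$
*Here $v_i$ lists the $r$ Pauli labels of $v$ on qubit $i$. The factor $w_r(v_i)$ equals $1$ if all these labels are the identity, and has modulus at most $\lambda$ otherwise. The sign is multiplicative on tuples with disjoint supports. Moreover, $Z_1(A)=|G(A)|\,\pi(A)$.*

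The terms of Eq. (3) can cancel. For $Z_1$, the Born rule makes strong cancellation unlikely. The next lemma transfers this protection to $Z_{2n}$.

**Lemma 3** (Appendix B). *There are $C_0,\theta_0>0$, depending only on $\psi$ and $n$, such that for $0<\theta<\theta_0$,*
$$
\ln Z_{2n}(A)\ge-C_0\big[\theta|A|+\ln(1/\theta)\ln(1/\pi(A))\big].
$$

Call the boundary between sites $i$ and $i+1$ a *cut* of $g\in G_t$ if the restriction $g_{\le i}$ belongs to $G_t$, up to sign. Let $\ell_t(g)$ count the boundaries that are not cuts, and let $|g|$ count the qubits on which $g$ is not the identity. Define
$$
W_t(A;x,y)=\sum_{g\in G_t(A)}x^{|g|}y^{\ell_t(g)}.
$$

**Lemma 4.** *Let $I=[i,j]$ with $i<j$, let $x=\lambda^{1/2n}$, and let $y\ge1$. For $r\in\{1,2n\}$,*
$$
\big|Z_r[i,j]\,Z_r[i+1,j-1]-Z_r[i,j-1]\,Z_r[i+1,j]\big|\le2\,y^{1-|I|}\,W(I;x,y)^{4n}.
$$

*Proof.* Expand both products as sums over pairs $(v,v')$ of $r$-tuples. Suppose that some internal boundary of $I$ is a cut of all $2r$ strings. At the leftmost such boundary, exchange the right-hand parts of $v$ and $v'$. This maps terms of either product to terms of the other. It preserves the summand and the leftmost common cut, so it is an involution, and these terms cancel.

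In each remaining term, the values of $\ell$ on the $2r$ strings add up to at least $|I|-1$. Since $r\le 2n$, the modulus of the term is at most
$$
\prod_gx^{|g|}\le y^{1-|I|}\prod_gx^{|g|}y^{\ell(g)},
$$
where the products run over the $2r$ strings. Summing and using $W\ge1$ proves the claim. ∎

Lemmas 2–4 hold for every stabilizer group. The circuit enters only through the following estimate.

**Proposition 5** (Appendix C). *Fix $x\in(0,1)$ and $y\ge1$ with $(1+x)y<2$, and fix $\delta>0$. There are $p_1,c_1,N_1>0$ such that, for $p\le p_1$, $N\ge N_1$, $T\le e^{c_1N}$ and every set $A$ of qubits,*
$$
\mathbb E\max_{t\le T}W_t(A;x,y)\le2e^{\delta|A|}, \tag{4}
$$
$$
\Pr[G_T(A)\ne G_\tau(A)]\le2x^{-|A|}e^{\delta|A|-c_1\tau}\qquad(\tau\le\min(N,T)). \tag{5}
$$

*Proof of the Theorem.* Bounded values of $N$ can be absorbed into the constants. Set $x=\lambda^{1/2n}$ and fix $y>1$ with $(1+x)y<2$. For a small $\varepsilon>0$, apply Proposition 5 with $\delta=\varepsilon/2$ to the two pairs $(x,y)$ and $(e^{-\varepsilon},1)$.

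Call an interval $I$ with $m=2|I|$ qubits *regular* if, for all $t\le T$,
$$
W_t(I;x,y)\le e^{\varepsilon m},\qquad |G_t(I)|\le e^{2\varepsilon m},\qquad Z_1(I)\ge e^{-\varepsilon m}.
$$
By Markov's inequality, each of the first two conditions fails with probability at most $2e^{-\varepsilon m/2}$. For the second we use $|G_t(I)|\le e^{\varepsilon m}W_t(I;e^{-\varepsilon},1)$.

For the third, fix the gates and measurement positions. The increasing group $G_t(I)$ takes at most $m+1$ values. For each of them, the sign patterns with $\pi(I)<e^{-\varepsilon m}/|G(I)|$ have total probability at most $e^{-\varepsilon m}$. Hence
$$
\Pr[I\text{ is not regular}]\le(m+5)e^{-\varepsilon m/2}. \tag{6}
$$

On a regular interval, $\pi(I)\ge e^{-3\varepsilon m}$. Lemma 3 with $\theta=\varepsilon$, together with $Z_r\le|G(I)|^r$, gives
$$
|\ln Z_r(I)|\le C_1\,\varepsilon\ln(1/\varepsilon)\,m, \tag{7}
$$
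where $C_1$ depends only on $\psi$ and $n$. Applying Eqs. (2), (6) and (7) to the whole line, with $\varepsilon$ small enough, proves (iii).

For (i), fix $\varepsilon$ so small that $8n\varepsilon+4C_1\varepsilon\ln(1/\varepsilon)\le\frac12\ln y$. Suppose that $I=[i,j]$, $[i,j-1]$ and $[i+1,j]$ are regular. Lemma 4 and Eq. (7) then give
$$
\left|\frac{Z_r[i,j]\,Z_r[i+1,j-1]}{Z_r[i,j-1]\,Z_r[i+1,j]}-1\right|\le2y^{1-|I|/2}. \tag{8}
$$
Define
$$
\Delta_t(I)=\mu_t[i,j]-\mu_t[i,j-1]-\mu_t[i+1,j]+\mu_t[i+1,j-1].
$$
By Eq. (2), this is a fixed linear combination of the logarithms of the two ratios in Eq. (8). We also always have $|\Delta_t(I)|\le4|I|$. Using this bound for short or irregular intervals, we obtain constants $C_2,c_2>0$ with
$$
\mathbb E\max_{t\le T}|\Delta_t(I)|\le C_2e^{-c_2|I|}.
$$
Equation (1) implies $S_L-S_{L-1}=\sum_{|I|=L}\Delta(I)$. Therefore $M_n-S_L=\sum_{|I|>L}\Delta(I)$, and (i) follows.

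For (ii), take $L=\lceil\kappa\tau\rceil$ with a small constant $\kappa>0$. Equation (1) has at most $N$ terms, each of size at most $2L$. A term is constant on $\tau\le t\le T$ unless its group changes. By Eq. (5), for small $\kappa$ this has probability $O(e^{-c_1\tau/2})$. Thus
$$
\mathbb E\max_{\tau\le t\le T}|S_L(t)-S_L(\tau)|=O(NLe^{-c_1\tau/2}).
$$
Combining this with (i) and decreasing $c$ proves (ii). ∎

## IV. Consequences for the dynamics

### A. Magic phase transition

Part (iii) shows that, at small constant $p$, the SRE stays extensive for an exponentially long time.

The opposite regime follows from the usual percolation argument [4,20]. If no path of unmeasured links joins the first layer to the output, then $K_t$ has rank one and the output is a stabilizer state. Counting self-avoiding paths gives
$$
\Pr[M_n(t)\ne0]\le N[3(1-p)]^t.
$$
For $p>2/3$, the magic therefore vanishes after $O(\log N)$ layers with high probability. Both regimes observed in Ref. [7] thus exist.

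### B. Freezing of the magic

Freezing does not occur because the measurements stop acting. Each increase of $\dim G_t$, the number of independent generators, is a variational update in ICCR. Up to depth $\tau$, the mean number of such updates is at most $p\tau N$.

Now put $\beta=c/[2\ln(1/p)]$, with $p>0$. Among the first $T$ layers there is, with probability tending to one, a layer in which the first $\lceil\beta N\rceil$ qubits are all measured. After that layer, $\dim G_t\ge\beta N$. Taking $\tau=\lceil p^{-1/2}\rceil$ and $N$ large, the mean number of later updates is at least
$$
[\beta-O(\sqrt p)-o(1)]N.
$$
By part (ii), they change the SRE by at most $CNe^{-c/\sqrt p}$ on average, which is far smaller for small $p$. A bound on the number of updates could not give this conclusion.

Part (ii) also limits the logarithmic law $M_2(t)\approx N-A\ln t$ reported in Ref. [7]. For $p\le p_0$, the expected change of $M_2$ between depths $N$ and $e^{cN}$ is exponentially small in $N$. That law, with $A>0$, cannot hold in this range. It may still describe later times or larger rates.

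Finally, stopping the circuit at depth $\tau=\Theta(\log\chi)\le N$ produces an exact MPS of bond dimension at most $\chi$. Its SRE approximates $M_n(t)$ for all $\tau\le t\le T$ with mean error $O(N\chi^{-a})$, for some $a>0$. This is a rigorous counterpart of the power law seen in Ref. [7], although it concerns a different MPS from the variational one.

## V. Conclusions

In a weakly monitored Clifford chain, the SRE of a typical trajectory is fixed, to inverse-polynomial accuracy, by logarithmically many initial layers. It can be computed in polynomial time from windows of logarithmic length, and it remains at this extensive value for an exponentially long time.

The constant $p_0$ produced by our proof is very small, and we have not optimized it. We do not locate the magic transition or prove that it coincides with the purification transition. Circuits with $T$ gates in the bulk are not covered. Since only Proposition 5 uses the measurement rate and the gate distribution, it is the natural starting point for extensions to other monitored chains.

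## Appendix A: Replica sums

We prove Lemma 2. Brackets denote expectation values in $\psi$ or in its tensor powers. Write $G=G(A)$, and let $[P,h]\in\{0,1\}$ indicate anticommutation. Put
$$
F(P)=\sum_{g\in G}\langle Pg\rangle,\qquad Z_1=F(\mathbb 1)=|G|\,\pi(A),
$$
where the elements of $G$ carry their signs. This has the form (3), with $w_1(\sigma)=\langle\sigma\rangle$.

The expectation value of $P$ in $\varphi(A)$ is $F(P)/Z_1$ if $P$ commutes with $G$, and zero otherwise. Let $G^\perp$ be the set of commuting strings. Using $F(Pg)=F(P)$, we find
$$
\sum_{P\in G^\perp}F(P)^{2n}=|G|\sum_{P\in G^\perp}\langle P\rangle F(P)^{2n-1}
=\sum_{h\in G}\sum_P(-1)^{[P,h]}\langle P\rangle F(P)^{2n-1}.
$$
After expanding the last power, the sum over $P$ factorizes over qubits. Let $q=\sum_\sigma\langle\sigma\rangle^{2n}$, with $\sigma\in\{\mathbb 1,X,Y,Z\}$. The result is $q^{|A|}Z_{2n}$, where $Z_{2n}$ has the form (3) with
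$$
w_{2n}(h,g_1,\dots,g_{2n-1})=\frac1q\sum_\sigma(-1)^{[\sigma,h]}\langle\sigma\rangle\prod_{a=1}^{2n-1}\langle\sigma g_a\rangle. \tag{A1}
$$
The sign in Eq. (3) is the product of the signs of the $g_a$. Consequently,
$$
\sum_P\langle P\rangle_{\varphi(A)}^{2n}=q^{|A|}Z_{2n}/Z_1^{2n}. \tag{A2}
$$
This proves positivity and Eq. (2).

Multiplication by $g_a$ permutes the Pauli matrices up to phases. The inequality of arithmetic and geometric means therefore gives $|w_{2n}|\le1$. Equality in the term $\sigma=\mathbb 1$ requires $|\langle g_a\rangle|=1$ for all $a$. Since $\psi$ is not a Pauli eigenstate, this forces every $g_a=\mathbb 1$.

If then $h\ne\mathbb 1$, some $\sigma$ that anticommutes with $h$ has $\langle\sigma\rangle\ne0$. The sum in Eq. (A1) has terms of both signs, and $|w_{2n}|<1$. We take $\lambda$ to be the largest modulus of $w_1$ and $w_{2n}$ on nontrivial arguments. ∎

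## Appendix B: Lower bound on the replica sum

We prove Lemma 3. Let $m=|A|$ and $\pi=\pi(A)$. Introduce the single-qubit operators
$$
O_0=\frac1q\sum_\sigma\langle\sigma\rangle^{2n-1}\sigma,\qquad O_1=|\psi\rangle\langle\psi|,\qquad O_\zeta=(1-\zeta)O_0+\zeta O_1,
$$
and the polynomial
$$
f(\zeta)=\langle\Pi(A)\,O_\zeta^{\otimes m}\,\Pi(A)\rangle.
$$
It satisfies $f(1)=\pi^2$.

*Boundedness.* Expanding the two projectors writes $f$ as an average of signed products of factors $\langle\sigma'O_\zeta\sigma\rangle$. For $\sigma=\sigma'=\mathbb 1$, this factor is identically $1$. Otherwise its modulus is at most $\lambda$ at both $\zeta=0$ and $\zeta=1$. At $\zeta=1$ it equals $\langle\sigma'\rangle\langle\sigma\rangle$. At $\zeta=0$ it equals $w_{2n}(\sigma',\sigma'\sigma,\mathbb 1,\dots,\mathbb 1)$, up to a phase.

Each factor is affine in $\zeta$. It follows that $|f|\le1$ on
$$
\mathcal D=\{\zeta\in\mathbb C:\operatorname{dist}(\zeta,[0,1])<(1-\lambda)/2\}.
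$$

*Propagation to the origin.* Let $\Phi$ map the unit disk conformally onto $\mathcal D$, with $\Phi(0)=0$, and put $\theta_0=|\Phi^{-1}(1)|$. The Schwarz lemma gives $|\Phi(u)|\le2|u|$. Apply Hadamard's three-circle theorem to $f\circ\Phi$, with radii $\theta<\theta_0<1$. It yields a point $\zeta$ with
$$
|\zeta|\le2\theta,\qquad |f(\zeta)|\ge\pi^{2\ln\theta/\ln\theta_0}. \tag{B1}
$$

*Comparison with $Z_{2n}$.* The Pauli coefficients of $O_0$ have $\ell^{2n/(2n-1)}$ norm $q^{-1/2n}$. Those of $O_\zeta$ therefore have norm at most $q^{-1/2n}(1+C|\zeta|)$, with $C$ depending only on $\psi$ and $n$. This norm is multiplicative under tensor products. Hölder's inequality and Eq. (A2) give
$$
|f(\zeta)|^{2n}\le\pi^{2n}q^{-m}(1+C|\zeta|)^{2nm}\sum_P\langle P\rangle_{\varphi(A)}^{2n}
=\frac{(1+C|\zeta|)^{2nm}}{|G|^{2n}}Z_{2n}.
$$
Inserting Eq. (B1) and using $|G|\ge1$ proves the lemma. ∎

## Appendix C: Contour estimate for the circuit

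We prove Proposition 5. Signs of Pauli strings play no role here.

### 1. Pauli webs

Draw the gates as a square lattice rotated by $45^\circ$ on a cylinder, with time running upward. A *link* is the part of a qubit line between consecutive gates, or between the last gate and the output. It has horizontal and vertical extent $1$, is measured with probability $p$, and consists of two *legs*. The lower legs of the first layer are attached to a bottom circle, whose vertices and edges are the qubits and bonds of the ring.

A *web* assigns a Pauli label to every leg, subject to three rules:

- Each gate maps its lower labels to its upper labels.
- The two legs of an unmeasured link have equal labels. Those of a measured link have labels in $\{\mathbb 1,Z\}$.
- The output legs carry $\mathbb 1$.

The labels at the bottom form the *input* of the web.

The inputs of the webs of depth $t$ are exactly the elements of $G_t$. To see one inclusion, evolve the identity backward to expand $K_t^\dagger K_t\propto\Pi_t$. Conjugation by a measurement projector annihilates $X$ and $Y$, and sends $\mathbb 1$ and $Z$ to combinations of $\mathbb 1$ and $Z$. Every string in the expansion is thus the input of a web. Conversely, moving the input $g$ of a web through the circuit gives $K_tg=\pm K_t$, so $g\in G_t$.

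A web of depth $t\le T$ extends to depth $T$ by identity labels.

### 2. Contours

Call a gate *active* if its labels are not all $\mathbb 1$. An active gate has a non-identity leg both below and above. Form a graph from the active gates and the non-identity legs. Join such legs across unmeasured links, and let them end in free *tips* on measured links. Each connected component is itself a web. Discard the components that do not reach the bottom, and add the bottom circle.

The *outer face* is the face containing the top of the cylinder. Follow its boundary once around the cylinder, keeping the face on the left. Removing the bottom bonds from this walk leaves a family $\Gamma$ of *contours*, each beginning and ending at the bottom. If the walk uses no bottom bond, $\Gamma$ consists of one closed *winding* contour.

Let $D(\gamma)$ be the horizontal displacement of a contour, and put $D(\Gamma)=\sum_{\gamma\in\Gamma}D(\gamma)$. The whole walk has displacement $N$, so it misses exactly $D(\Gamma)$ bottom bonds. We need the following four facts.

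**(a) Support.** A qubit in the support of the input either starts a contour or is the right endpoint of a missed bond. The support therefore lies in a set $J_\Gamma$, determined by $\Gamma$, of at most $D(\Gamma)+|\Gamma|$ qubits.

**(b) Cuts.** A boundary of the folded line corresponds to two bonds of the ring. If the walk uses both, a curve through the outer face joins them and separates the web into two webs. That boundary is then a cut. Hence $\ell_t(g)\le D(\Gamma)$ for the input $g$ of a web of depth $t$.

**(c) Changes of direction.** At a gate, a contour either *passes* between a lower and an upper leg, or *turns* between two lower or two upper legs. A turn bends left by $90^\circ$, because an active gate has non-identity legs on both sides. At a tip the contour makes a right U-turn.

Push the contour slightly into the outer face to make it a simple curve. By Hopf's rotation theorem, its total rotation is $-\pi$, or $0$ if it winds. Counting signed crossings of the horizontal direction shows that a contour with $m$ tips has $m-1$ turns, or $m$ if it winds. Thus $m\ge1$, and the contour consists of $2m$ time-monotone pieces.

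**(d) Excursions.** A leg traversed twice is a bridge of the graph. Call the part of the walk on the side away from the bottom, including both traversals, an *excursion*. That side contains no winding cycle, since such a cycle would hide the bridge from the outer face. An excursion therefore has zero displacement. It contains a tip or a turn, so a contour has at most $2m$ maximal excursions.

Write $|\gamma|$ for the length of a contour in links, and $|\gamma|_{\rm ex}$ for the total length of its maximal excursions.

### 3. The cost of a strip

Fix a large integer $b$ and assume $N\ge2b^2$. Divide both light-cone axes into intervals of length $b$ or $b+1$, with period $N/2$. This tiles the cylinder by diamond-shaped *cells*. Each is a brick-wall circuit on at most $2b+2$ wires.

Fix $\Gamma$ and the measurement positions. A cell is *clean* if it lies within layers $2,\dots,T$, contains no turn, and has no measured link attached to its gates.

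Contours cross a clean cell monotonically. An upward path has the outer face to its left, and we call it a *left front*. A downward path is a *right front*. Left and right fronts alternate across the cell. They delimit *strips* not belonging to the outer face, each bounded by one or two fronts. A strip includes the gates on its fronts, and distinct strips have no gate in common.

Between two layers, a strip occupies an interval of wires, with its fronts at the ends. Its other wires are *interior*. Labels along the fronts are not $\mathbb 1$, while the legs of front gates that point into the outer face carry $\mathbb 1$.

Let $v$ assign labels to the boundary legs of a strip $S$. Let $f_S(v)$ be the probability, over the gates of $S$, that the incoming labels propagate to the outgoing ones with these prescribed fronts. Define the *mass* of a nonnegative function $f$ as the least value of $\sum_B\kappa_B2^{|B|}$ over all bounds
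$$
f(v)\le\sum_B\kappa_B\,\mathbf 1[\operatorname{supp}v\subset B],\qquad\kappa_B\ge0. \tag{C1}
$$

**Lemma 6.** *Suppose that the fronts of $S$ make $s$ passes in total, and issue from a gate through the same upper leg $s'$ times. Then*
$$
\operatorname{mass}(f_S)\le\Theta_b\,(2/5)^s(5/4)^{s'},\qquad\ln\Theta_b=O(\sqrt b\,\ln b).
$$

*Proof.* We first factor out the motion of the fronts, and then show that the interior has subexponential mass.

*Fronts.* A random Clifford gate sends any nontrivial input to a uniformly random one of the 15 nontrivial outputs. Forward in time, a front therefore moves outward with probability $4/5$ and inward with probability $1/5$, independently of the interior. An outward move adds an interior wire with a uniformly random label. An interior wire entering a front gate is discarded.

If both fronts use the same gate, the interior is empty. They both move outward with probability $3/5\le(4/5)^2$. They take a specified common leg with probability $1/5=\frac54\cdot\frac45\cdot\frac15$.

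Let $\iota$ and $\iota'$ be the initial and final numbers of interior wires. The number of outward moves minus the number of inward moves differs from $\iota'-\iota$ by at most $3$. The prescribed fronts thus have probability at most
$$
8\,(2/5)^s(5/4)^{s'}\,2^{\iota'-\iota}. \tag{C2}
$$

*Interior.* In the Euclidean space indexed by the four labels of a wire, define the unit vectors
$$
E=(1,0,0,0),\qquad F=\tfrac12(1,1,1,1).
$$
An averaged interior gate is the orthogonal projector onto the span of $EE$ and $FF$. It sends both $EF$ and $FE$ to $\frac25(EE+FF)$. Discarding a wire is $2\langle F|$, and adding a uniform wire is $\frac12|F\rangle$.

The transition matrix of the interior is therefore $2^{\iota-\iota'}\mathcal T$, where $\mathcal T$ is a product of gate projectors and of the maps $\langle F|$ and $|F\rangle$. In particular, $\|\mathcal T\|\le1$. The prefactor cancels the last factor in Eq. (C2). Leaving the at most four front legs unrestricted multiplies the mass by at most $16$. It remains to bound the mass of the matrix $\mathcal T$.

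Let $|B\rangle$ be the product vector with $F$ on $B$ and $E$ elsewhere. Its entries are $2^{-|B|}\mathbf 1[\operatorname{supp}v\subset B]$, so $|B'\rangle\langle B|$ has mass at most $1$. Every initially interior wire meets a gate of the strip. Hence $\mathcal T$ vanishes on the orthogonal complement of the span of the $|B\rangle$.

Regard $|B\rangle$ as a word in $E,F$, padded with one $F$ at each end. Call two unequal neighboring letters a *wall*. None of the factors of $\mathcal T$, nor their adjoints, increases the number of walls. Set
$$
K=\lceil5\sqrt b\,\rceil,\qquad k=2K+2,
$$
and let $Q$ project orthogonally onto the span of words with at most $k$ walls. Then $Q\mathcal T=Q\mathcal TQ$. We treat $Q\mathcal TQ$ and $(1-Q)\mathcal T$ separately.

*Few walls.* Put $R=(2b+4)^k$. This bounds the number of sets of at most $k$ wall positions. Let $\mathsf D_i$ be the linear map that retains the words with a wall at position $i$ and annihilates the others. It acts on at most two wires, and its norm is at most $3$, the condition number of the two-wire word basis.

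A padded word is determined by its set of walls. For $\xi=\sum_Bc_B|B\rangle$ in the range of $Q$, inclusion–exclusion gives
$$
c_B|B\rangle=\sum_{\substack{Y\supset\mathrm{walls}(B)\\|Y|\le k}}(-1)^{|Y|-|\mathrm{walls}(B)|}\prod_{i\in Y}\mathsf D_i\,\xi.
$$
Thus $\sum_B|c_B|\le3^kR^2\|\xi\|$. The contraction $Q\mathcal TQ$ has rank at most $R$. Its singular value decomposition shows that the modulus of its entries has mass at most $9^kR^5=e^{O(\sqrt b\ln b)}$.

*Many walls.* Expand $\mathcal T|B\rangle$ into histories of words. All coefficients are nonnegative. No operation increases their total, and a gate acting on a wall multiplies it by $4/5$. A history that ends with more than $k$ walls has more than $k$ at all times.

Choose a $b\times b$ diamond inside the cell, and number its layers from its widest one, $h=0$. For $1\le h\le K$, all but $2h$ bonds of the cell carry a gate in layer $h-1$ or layer $h$. Immediately after a layer, no wall between interior wires lies on a bond used by that layer. At most two walls involve the padding. Layer $h$ therefore acts on at least $2K+1-2h$ walls, and these numbers add up to $K^2$. Consequently,
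$$
\|(1-Q)\mathcal T|B\rangle\|\le(4/5)^{K^2}.
$$

The word basis has smallest singular value $2^{-\iota/2}$. A unit vector in its span thus has coefficients of total modulus at most $2^\iota$. Every entry of $(1-Q)\mathcal T$ is then at most $2^{2b+2}(4/5)^{K^2}$ in modulus. The constant function $1$ has mass at most $4^{2b+2}$, so this part contributes at most
$$
8^{2b+2}(4/5)^{25b}\le1.
$$
Adding the two parts proves the lemma. ∎

### 4. The cost of a family of contours

Let $G[\Gamma]$ be the random set of inputs of webs with contour family $\Gamma$.

**Lemma 7.** *For every $\eta>0$ there is $C_\eta$ such that, for sufficiently small $p$, sufficiently large $N$, and all $T$, $\Gamma$ and $x\in(0,1)$,*
$$
\mathbb E\sum_{g\in G[\Gamma]}x^{|g|}\le(1+x)^{D(\Gamma)+|\Gamma|}\prod_{\gamma\in\Gamma}\omega(\gamma),
$$
*where*
$$
\omega(\gamma)=(C_\eta\sqrt p)^{m(\gamma)}\,\alpha^{|\gamma|}\,(5/4)^{|\gamma|_{\rm ex}/2},\qquad\alpha=\tfrac25e^\eta.
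$$

*Proof.* Fix the measurement positions and all gates outside the strips. Consider the labelings that obey the web rules outside the strips. Their values $(g,v)$ on the input legs and on the boundary legs of the strips form a vector space $\mathcal L$ over $\mathbb F_2$.

This space is isotropic. Indeed, take two such labelings and add their commutation bits over all legs. The legs of an exterior gate contribute zero in total, because the gate preserves commutation. The legs of any link also contribute zero. Comparing the two counts shows that the bits on the input and boundary legs add up to zero. It follows that at most $2^{|B|}$ elements of $\mathcal L$ are supported on any set $B$ of legs.

The gates in different strips are independent of each other and of $\mathcal L$. By (a), the conditional expectation in the lemma is at most
$$
\sum_{(g,v)\in\mathcal L}x^{|g|}\,\mathbf 1[\operatorname{supp}g\subset J_\Gamma]\prod_Sf_S(v_S).
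$$
The input factor equals
$$
\sum_{B\subset J_\Gamma}x^{|B|}(1-x)^{|J_\Gamma|-|B|}\,\mathbf 1[\operatorname{supp}g\subset B],
$$
which has mass at most $(1+x)^{|J_\Gamma|}$. Insert Eq. (C1) for every strip and use isotropy. The conditional expectation is then bounded by
$$
(1+x)^{|J_\Gamma|}\prod_S\operatorname{mass}(f_S). \tag{C3}
$$

We now average over the measurement positions. Let $m$ and $s$ be the total numbers of tips and passes of $\Gamma$. A monotone piece with $s_0$ passes has passes in at most $s_0/b+3$ cells. By (c), both the number of cells containing passes and the number of strips are at most
$$
V=s/b+6m.
$$
Each use of a common upper leg by two fronts contributes length $2$ to the excursions. The factors $5/4$ from Lemma 6 are therefore covered by $\omega$.

A cell that is not clean supplies no factors $2/5$. Restoring them costs at most $\Lambda=(5/2)^{2(b+1)^2}$ per cell. Only $O(m)$ of the cells under consideration contain a turn, touch a link with a tip, or extend outside layers $2,\dots,T$.

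The tips lie on at least $m/2$ distinct links. All must be measured, which has probability at most $p^{m/2}$. There are at most $4(b+1)^2V$ other relevant links. Each is measured independently and spoils at most two cells. For small $p$, their average cost is at most
$$
(1+p\Lambda^2)^{4(b+1)^2V}\le2^V.
$$

The average of Eq. (C3) is thus at most
$$
(1+x)^{|J_\Gamma|}\,p^{m/2}\,\Lambda^{O(m)}\,(2\Theta_b)^{s/b+6m}\,(2/5)^s\,(5/4)^{\sum_\gamma|\gamma|_{\rm ex}/2}.
$$
Choose $b$ so that $(2\Theta_b)^{1/b}\le e^\eta$. Since $\sum_\gamma|\gamma|$ equals $s$ plus the number of turns, which is at most $m$, the lemma follows. ∎

### 5. Summation over contours

Put $z=(1+x)y<2$ and fix $z_0\in(z,2)$. Choose $\eta,c_1>0$ so small that
$$
\alpha e^{c_1}(z_0+z_0^{-1})<1,\qquad2\alpha e^{c_1}\sqrt{5/4}<1. \tag{C4}
$$
This is possible because $z_0+z_0^{-1}<5/2$ and $\frac45\sqrt{5/4}<1$.

Start a non-winding contour at its first input leg, and a winding contour at a leg that it traverses only once. Cut it at its tips, its turns and the ends of its maximal excursions. By (c) and (d), this gives at most $7m$ monotone pieces. Only pieces outside excursions contribute to its total displacement.

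Now sum $\omega(\gamma)z_0^{D(\gamma)}e^{c_1|\gamma|}$ piece by piece. Each link has two possible horizontal directions. The sum over one piece is bounded by a geometric series whose ratio is one of the two numbers in Eq. (C4). Including the choices of vertical direction and of type, it is at most a constant $C_3\ge1$. For a fixed starting leg and direction,
$$
\sum_\gamma\omega(\gamma)\,z_0^{D(\gamma)}e^{c_1|\gamma|}\le\sum_{m\ge1}7m\,(C_\eta C_3^7\sqrt p)^m=:\delta'. \tag{C5}
$$
The right-hand side tends to zero with $p$.

If the input is supported in $A$, non-winding contours start at distinct qubits of $A$. Lemma 7 and Eq. (C5) give, for the sum over such families and for small $p$,
$$
\sum_\Gamma y^{D(\Gamma)}e^{c_1\sum_\gamma|\gamma|}\;\mathbb E\sum_{g\in G[\Gamma]}x^{|g|}\le(1+2\delta')^{|A|}\le e^{\delta|A|}. \tag{C6}
$$

A winding contour has displacement $N$ and at most $4NT$ choices of starting leg and direction. After decreasing $c_1$ and then $p$, its contribution for $T\le e^{c_1N}$ satisfies
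$$
\sum_{\Gamma\ \rm winding}y^N\,\mathbb E\sum_{g\in G[\Gamma]}x^{|g|}\le8NT\delta'(z/z_0)^N\le e^{-c_1N}. \tag{C7}
$$
By (b), the random sums in Eqs. (C6) and (C7) together dominate $W_t(A;x,y)$ for every $t\le T$. This proves Eq. (4).

Finally, suppose that $g$ belongs to $G_T(A)$ but not to $G_\tau(A)$. Every web with input $g$ then has an active gate above layer $\tau$, even after discarding the components that do not reach the bottom. Its highest active gate borders the outer face. The web therefore has either a winding contour or a contour of length at least $\tau$. Since $x^{|g|}\ge x^{|A|}$, Eqs. (C6) and (C7) bound the probability of this event by
$$
x^{-|A|}\big(e^{\delta|A|-c_1\tau}+e^{-c_1N}\big).
$$
For $\tau\le N$, this proves Eq. (5). ∎
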